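\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Go}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ve}{\textup{\textsf{v}}}
\newcommand{\e}{\textup{\textsf{e}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rej}{\operatorname{rej}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\Enc}{\operatorname{Enc}}
\newcommand{\out}{\operatorname{out}}

\begin{document}

\title{Robust local certification of minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In local certification, the vertices of a graph verify a global property by exchanging short certificates with their neighbors. If the property fails, some vertex must reject. Property testing calls for more: if the graph is far from the property, then many vertices should reject, whatever the certificates are.

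We prove that both requirements can be met with certificates of polylogarithmic size, for planar graphs and more generally for every proper minor-closed class $\Go$ closed under disjoint union. In our scheme, if only $k$ edges of an $n$-vertex graph are incident with a rejecting vertex, then deleting $k\log^{O(1)}n$ edges puts the graph in $\Go$. The verifier uses one round, and nothing is assumed about the input graph or its degrees. Thus a single proof is an exact certificate, an approximate certificate for every proximity parameter, and a proof that can be checked by sampling. This can be viewed as a PCP theorem for the local certification of minor-closed classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local certification}

Graphs are finite and simple, and need not be connected. Their vertices have distinct identifiers in $\{1,\ldots,N\}$, where $N\ge 2$. The usual convention is that $N=\mathrm{poly}(n)$ for $n$-vertex graphs. We write $\Ot(x)$ for a quantity bounded by $x(\log_2 2N)^{O(1)}$, where the constant may depend on the class under study and on other fixed parameters. All classes contain $K_1$ and the null graph. A class is \emph{monotone} if it is closed under taking subgraphs, and \emph{summable} if it is closed under disjoint union.

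\subsubsection*{Proofs and verifiers}
A \emph{proof} for a graph $G$ gives each vertex a binary word, its \emph{certificate}. The \emph{size} of the proof is the length of a longest certificate. An \emph{$r$-round verifier} accepts or rejects at each vertex $v$, after seeing the ball of radius $r$ around $v$ with its identifiers and certificates. Unless stated otherwise, it is not told $n$ or $N$. In a \emph{proof labelling scheme} for a class $\Go$ \cite{KKP,GS16}, a connected graph belongs to $\Go$ if and only if it has a proof that is accepted at every vertex.

\medskip

Proofs of size $O(\log n)$ and one round suffice for planar graphs \cite{planar}, for graphs of bounded genus \cite{genus,EL}, for some small excluded minors \cite{BFP}, and for minor-closed classes of bounded tree-width \cite{CKM} (improving on \cite{FMRT}). The authors of \cite{planar} asked about arbitrary minor-closed classes. Esperet and Norin, extending work of Elek \cite{Elek}, gave an approximate answer. Recall that $G$ is \emph{$\eps$-far} from a class if at least $\eps|E(G)|$ adjacencies have to be changed to reach the class.

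\begin{thm}[\cite{EN}]\label{thm:EN}
Let $\eps>0$ and let $\Go$ be a monotone class excluding a minor. There is a 1-round verifier such that every connected graph of $\Go$ has a proof of size $O(\log n)$ accepted at all vertices, while every proof for a connected graph that is $\eps$-far from $\Go$ is rejected at some vertex.
\end{thm}

\subsection{Robust soundness}

These results guarantee only one rejecting vertex, however far the graph is from the class. This is a real limitation. Consider the scheme of \cite{EL} for planarity, which describes an embedding and evaluates Euler's formula along a spanning tree. Every connected graph can be labelled so that only the root of the tree rejects. So one faulty vertex voids the certificate, and a tester that samples a few vertices learns nothing from it.

Feuilloley and Fraigniaud \cite{FF} introduced \emph{error-sensitive} schemes to address this problem, with fault tolerance and property testing as motivations. In these schemes the number of rejections is proportional to the distance to the property. Working with labelled networks, they characterized the properties having such a scheme when the certificates may contain the whole network. They obtained short certificates for acyclicity, spanning trees and minimum spanning trees.

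\medskip

For a monotone summable class $\Go$, let $\dist(G,\Go)$ be the least number of edges whose deletion puts $G$ in $\Go$. Given a verifier and a proof $P$, let $\rej(G,P)$ be the number of edges of $G$ with at least one rejecting end. Our main result is the following.

\begin{thm}\label{thm:main}
For every summable proper minor-closed class $\Go$, there is a 1-round verifier such that for every graph $G$,
\begin{itemize}
\item if $G\in\Go$, then some proof of size $\Ot(1)$ is accepted at all vertices, and
\item every proof $P$ for $G$ satisfies $\dist(G,\Go)=\Ot(\rej(G,P))$.
\end{itemize}
\end{thm}

The theorem applies to planar graphs, linklessly embeddable graphs, and $H$-minor-free graphs for every connected graph $H$ with an edge. To our knowledge it is new already for planar graphs of bounded degree.

Ordinary soundness is the special case $\rej(G,P)=0$. The point of the theorem is that the same proof works at all distances. For every $\eps$, possibly depending on $n$, a tester that runs the verifier at the ends of $\Ot(1/\eps)$ random edges rejects $\eps$-far graphs with probability at least $\tfrac23$. If some vertices are faulty and all the others accept, then $G$ is close to $\Go$, at a cost nearly proportional to the total degree of the faulty vertices.

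\medskip

If a proper minor-closed class $\Go$ is not summable, Theorem~\ref{thm:main} applies to the class of graphs all of whose components are in $\Go$. This class has the same connected members as $\Go$. One cannot ask for more in general. Indeed, join two large toroidal grids by an edge, and keep their correct certificates for toroidality. At most two vertices reject, but $\Omega(\sqrt n)$ deletions are needed to obtain a toroidal graph.

With a second round we can count rejecting vertices instead of edges. With polylogarithmically many rounds the loss in Theorem~\ref{thm:main} essentially disappears.

\begin{cor}\label{cor:rounds}
Let $\Go$ be a summable proper minor-closed class and let $\delta>0$. Each of the following is achieved by a verifier for which the graphs of $\Go$ have everywhere accepted proofs of size $\Ot(1)$.
\begin{enumerate}
\item The verifier uses two rounds. If $t$ vertices reject, then $G$ can be put in $\Go$ by deleting edges inside a set of $\Ot(t)$ vertices.
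\item The verifier is told $N$ and uses $\Ot(1)$ rounds, and $\dist(G,\Go)\le(1+\delta)\rej(G,P)$ for all $G$ and $P$.
\end{enumerate}
\end{cor}

For bounded degree, one round gives a rejection rate that is independent of $n$. Let $\Go_\Delta$ denote the class of graphs of $\Go$ with maximum degree at most $\Delta$.

\begin{thm}\label{thm:bounded}
Let $\Go$ be a summable proper minor-closed class, let $\Delta\ge1$ and let $\delta>0$. There is a 1-round proof labelling scheme for $\Go_\Delta$ with proofs of size $\Ot(1)$, such that for every $\eps>0$, every graph $G$ that is $\eps$-far from $\Go_\Delta$, and every proof $P$, we have $\rej(G,P)=\Omega(\eps^{1+\delta}|E(G)|)$.
\end{thm}

\subsubsection*{Outline of the proof}
We decompose the graph recursively along edge cuts. A part with $w$ boundary edges has a summary of size $O(w)$, by a theorem of Baste, Sau and Thilikos \cite{BST}. Each summary is derived from two earlier ones, and a probabilistically checkable proof of this derivation is written on a virtual hypercube. A theorem of R\"acke \cite{Rac} lets us embed all these hypercubes in the graph with small congestion.

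The difficulty lies in the soundness. The input graph is arbitrary, the claimed hypercubes may be incomplete or interwoven, and the rejections may destroy many small ones entirely. We extract from the certificates a forest of almost complete hypercubes and decode it into a graph of $\Go$. Each edge of the input missing from that graph is charged directly to local defects, so that the losses do not multiply along the decomposition.

Several ideas used here come from elsewhere. Finite systems of reduction rules were developed for bounded tree-width in \cite{ACPS}. R\"acke and Schmid \cite{RS} embedded hypercubes in the parts of a hierarchical decomposition for the purpose of routing. Naor, Parter and Yogev \cite{NPY} distributed the verification of a computation over a network, using interaction. Giving up a part of a network in proportion to the number of faults goes back to \cite{DPPU}.

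\subsubsection*{Organization of the paper}
Section~\ref{sec:prel} states the results we use. Summaries are constructed in Section~\ref{sec:red}, and Section~\ref{sec:cube} shows how to test them on a hypercube. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cert}. Corollary~\ref{cor:rounds} and Theorem~\ref{thm:bounded} follow in Section~\ref{sec:var}, and Section~\ref{sec:cl} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

From now on $\Go$ is a fixed summable proper minor-closed class. We write $\ve(G)$ and $\e(G)$ for the numbers of vertices and edges of $G$, and $\partial S$ for the set of edges with exactly one end in $S$.

\subsubsection*{Minor-closed classes}
By a theorem of Mader \cite{Mad}, there is a constant $C$ such that every graph of $\Go$ has an orientation with out-degrees at most $C$. By a theorem of Alon, Seymour and Thomas \cite{AST}, there is a constant $\kappa\ge1$ such that every $p$-vertex graph of $\Go$ has a separation $(U,U')$ with $|U\cap U'|\le\kappa\sqrt p$ and $|U\setminus U'|,|U'\setminus U|\le 2p/3$. We need the following standard consequence, in the spirit of \cite{Fre}.

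\begin{lem}\label{lem:cover}
For every $r\ge144\kappa^2$ and $G\in\Go$, there are sets $U_1,\ldots,U_t$ of size at most $r$ covering $V(G)$, such that every edge lies inside one of them and $\sum_i|U_i|\le \exp(8\kappa/\sqrt r)\,\ve(G)$.
\end{lem}

\begin{proof}
Start from $V(G)$, and replace any set of size $p>r$ by the two sides of a separation of the graph it induces. Both sides have size at most $3p/4$, and their sizes sum to at most $(1+\kappa/\sqrt p)p$. By induction on $i$, a set of size $p\le(4/3)^ir$ gives rise to sets of total size at most $p\prod_{0\le j<i}\bigl(1+\kappa/\sqrt{(4/3)^jr}\bigr)$. The lemma follows since $\sum_{j\ge0}(3/4)^{j/2}<8$.
\end{proof}

Let $H$ and $H'$ be graphs containing a vertex set $B$, with $H[B]=H'[B]$. They are \emph{equivalent over $B$} if $F\cup H\in\Go\Leftrightarrow F\cup H'\in\Go$ for every graph $F$ that meets both exactly in $B$ and has $F[B]=H[B]$.

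\begin{thm}[\cite{BST}]\label{thm:BST}
There is a constant $\beta\ge1$ such that for every $H\in\Go$ and $B\subseteq V(H)$, some graph with at most $\beta|B|$ vertices is equivalent to $H$ over $B$.
\end{thm}

For $B\ne\emptyset$ this is the linear bound of \cite{BST} on minor-free minimum-size representatives, applied with a parameter $h$ large enough to account for an excluded clique and the finitely many \cite{GM20} minimal excluded minors of $\Go$. For $B=\emptyset$ we take the null graph, as $\Go$ is summable.

\subsubsection*{Routing}
A \emph{hierarchy} of a connected graph $G$ is a rooted tree of nonempty vertex sets, called \emph{clusters}. The root is $V(G)$, the leaves are the singletons, and each non-leaf cluster is partitioned by its children.

\begin{thm}[\cite{Rac}]\label{thm:Racke}
Every connected graph on $n\ge2$ vertices has a binary hierarchy of height $O(\log^2n)$ with the following property. Let $\mu\ge1$, and consider a multiset of pairs of vertices such that each cluster $T$ separates at most $\mu|\partial T|$ pairs. Then the pairs can be joined by paths so that each edge lies on $O(\mu\log^3n)$ paths.
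\end{thm}

R\"acke's theorem gives height $O(\log n)$, any number of children, and fractional routing. To obtain the form above, suppress unary nodes and group the children of each cluster along a balanced binary tree. This only strengthens the hypothesis on the pairs. Then apply randomized rounding \cite{RT}.

\subsubsection*{Hypercubes}
Let $Q_d$ be the hypercube on $\{0,1\}^d$, and let $e_1,\ldots,e_d$ be the unit vectors, with addition modulo 2. For $a\le d$ we identify $Q_a$ with the face of $Q_d$ whose last $d-a$ coordinates are zero. We use two classical facts. First,
\begin{equation}\label{eq:iso}
|\partial S|\ge|S|\qquad\text{for all }S\subseteq Q_d\text{ with }|S|\le2^{d-1}.
\end{equation}
Second, any collection of disjoint pairs of points of $Q_d$ can be joined by paths so that each point lies on $O(d)$ paths \cite{Ben}.

\subsubsection*{Codes and proofs of proximity}
By a result of Spielman \cite{Spi} and padding, there are a constant $0<\gamma<1$ and maps
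\[
\Enc:\{0,1\}^{\lfloor\gamma2^a\rfloor}\to\{0,1\}^{Q_a}\qquad(a\ge1),
\]
computed by circuits of size $O(2^a)$, such that the images of distinct words differ in at least $\gamma2^a$ positions.

A \emph{nondeterministic circuit} accepts an input if it outputs 1 for some value of its additional witness bits. Its size includes its inputs. The next result is the quasilinear PCP of proximity of Ben-Sasson and Sudan (see also \cite{Mie}), applied to circuit satisfiability and written with one constraint for each random string of the verifier.

\begin{thm}[\cite{BS}]\label{thm:PCPP}
Fix $\delta>0$. For every nondeterministic circuit $\Gamma$ of size $s$, there is a list of at most $s(\log 2s)^{O(1)}$ constraints on the input bits and on some auxiliary bits, each involving $(\log 2s)^{O(1)}$ bits, such that
\begin{itemize}
\item every accepted input extends to an assignment satisfying all the constraints, and
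\item if an assignment satisfies more than half of the constraints, then its input part differs from some accepted input in at most a $\delta$ fraction of the positions.
\end{itemize}
\end{thm}

\section{Bounded size reductions}\label{sec:red}

\subsection{Fragments}

A \emph{name} is a 2-element subset of $\{1,\ldots,N\}$. The name of an edge is the set of identifiers of its ends. A \emph{fragment} consists of a graph and a set of names, each name being carried by one vertex. A vertex may carry several names, which should be thought of as dangling edges. The vertices of a fragment have no identifiers.

The \emph{sum} $Y\oplus Z$ of two fragments is obtained from their disjoint union as follows. For each name occurring in both, we make the two vertices carrying it adjacent and erase the name.

If $G$ is a graph with identifiers and $S\subseteq V(G)$, let $G\langle S\rangle$ be the fragment with graph $G[S]$ in which the name of each edge of $\partial S$ is carried by its end in $S$. For disjoint sets $S_1,S_2$ we have $G\langle S_1\cup S_2\rangle=G\langle S_1\rangle\oplus G\langle S_2\rangle$. We call $G\langle\{v\}\rangle$ the \emph{star} of $v$.

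\subsection{Reduction rules}

Fix $r\ge144\kappa^2$ with $\exp(8\kappa/\sqrt r)\le1+\frac1{4\beta}$. A \emph{rule} is a triple $(H,B,H')$ where $H$ and $H'$ are equivalent over $B$ and $\ve(H')<\ve(H)\le r$. Up to isomorphism there are finitely many rules.

A rule applies to a fragment $Z$ if $H$ is an induced subgraph of $Z$, and the vertices of $V(H)\setminus B$ carry no name and have no neighbor outside $H$. Applying it replaces $H$ by $H'$. We write $Z\to Z'$ if $Z'$ is obtained from $Z$, up to an isomorphism respecting names, by applying zero or more rules.

\begin{lem}\label{lem:red}
Let $Y,Z,Z'$ be fragments.
\begin{enumerate}
\item If $Z\to Z'$, then $Z$ and $Z'$ have the same names, and the graph of $Z$ is in $\Go$ if and only if the graph of $Z'$ is.
\item If $Z\to Z'$, then $Y\oplus Z\to Y\oplus Z'$.
\item If $Z$ has $w$ names and its graph is in $\Go$, then $Z\to Z''$ for some fragment $Z''$ with at most $2\beta w$ vertices.
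\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from the definition of equivalence. For (2), a sum only erases names and joins vertices of $Z$ carrying names to vertices of $Y$. So a rule that applies to $Z$ still applies to $Y\oplus Z$.

For (3), apply rules as long as possible. We may thus assume that no rule applies to $Z$, which has $n$ vertices. Take the sets $U_i$ of Lemma~\ref{lem:cover}, and let $B_i$ consist of the vertices of $U_i$ that carry a name or lie in another set $U_j$. The vertices of $U_i\setminus B_i$ have all their neighbors in $U_i$. As no rule applies, Theorem~\ref{thm:BST} gives $|U_i|\le\beta|B_i|$. A vertex lying in $t\ge2$ sets contributes $t\le2(t-1)$ to $\sum_i|B_i|$, so
\[
\sum_i|B_i|\le w+2\Bigl(\sum_i|U_i|-n\Bigr)\le w+\frac n{2\beta}.
\]
Hence $n\le\sum_i|U_i|\le\beta w+n/2$, as required.
\end{proof}

In particular, a graph without names is in $\Go$ if and only if it reduces to the null graph.

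\section{Testing reductions on a hypercube}\label{sec:cube}

Fix an encoding of fragments by binary words, which lists the vertices, edges and names explicitly and allows padding. An \emph{$a$-description} is a word of length $\lfloor\gamma2^a\rfloor$ encoding a fragment. We use the same letter for the word and the fragment. Such a fragment has at most $2^a$ vertices, edges and names in total. Conversely, if this total is $t\ge1$, then there is an $a$-description with $2^a=O(t\log(Nt))$. Fix $A=O(\log N)$ such that every fragment with at most $2\beta N^2$ vertices has an $A$-description.

Let $I=\{0,1,2\}$ or $I=\{1,2\}$, and let $1\le a_i\le A$ for $i\in I$. A tuple $(z_i)_{i\in I}$, where $z_i$ is an $a_i$-description, is \emph{valid} if the graph of $z_1\oplus z_2$ is in $\Go$ and
\begin{itemize}
\item $z_1\oplus z_2\to z_0$, when $0\in I$;
\item $z_1\oplus z_2$ has no names, when $0\notin I$.
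\end{itemize}

The numbers $a_i$ can be very different from each other. For this reason the next lemma bounds the error on each word $z_i$ at its own scale.

\begin{lem}\label{lem:cube}
There is $\eta>0$ with $1/\eta=\Ot(1)$ such that the following holds for all $I$ and $(a_i)_{i\in I}$ as above. Let $a=\max_ia_i$. There are $d\ge a$ with $2^d=\Ot(2^a)$, a format for labels of $\Ot(1)$ bits that includes a bit $f_i$ for each $i\in I$, and for each $x\in Q_d$ a test on the labels of $x$ and its neighbors, with these properties.
\begin{enumerate}
\item For every valid tuple $(z_i)$, some labelling of $Q_d$ passes all the tests and has $f_i|_{Q_{a_i}}=\Enc(z_i)$ for all $i\in I$.
\item If a labelling fails $b<\eta2^a$ tests, then there is a valid tuple $(z_i)$ such that, for all $i\in I$, the words $f_i|_{Q_{a_i}}$ and $\Enc(z_i)$ differ in at most $\frac\gamma{10}2^{a_i}+b$ positions.
\end{enumerate}
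\end{lem}

\begin{proof}
Validity can be checked in nondeterministic time $\Ot(2^a)$ on a random access machine. We compute $z_1\oplus z_2$, and guess a sequence of rules reducing its graph to the null graph. If $0\in I$, we also guess a reduction to $z_0$ and the final isomorphism. Each rule decreases the number of vertices, so there are $O(2^a)$ steps. If we maintain the edges and degrees in search trees, each step takes a constant number of tree operations. By the simulations of \cite{GS89,PF}, validity has a nondeterministic circuit of size $\Ot(2^a)$.

So there is a nondeterministic circuit $\Gamma$ of size $\Ot(2^a)$ whose input is a tuple of functions $g_i:Q_a\to\{0,1\}$, and which accepts if and only if for some valid tuple $(z_i)$,
\begin{equation}\label{eq:g}
g_i(x)=\Enc(z_i)(x_1,\ldots,x_{a_i})\qquad\text{for all }i\in I\text{ and }x\in Q_a.
\end{equation}
Apply Theorem~\ref{thm:PCPP} with $\delta=\gamma/100$. Repeating the list if needed, we obtain $m$ constraints with $2^a\le m=\Ot(2^a)$. Let $d=\lceil\log_2m\rceil$.

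We lay out the constraints on $Q_d$ by the usual techniques of \cite{PY,PS}. Assign them to distinct points, each holding its own copy of the variables of its constraint. For $x\in Q_a$, the bit $f_i(x)$ is one more copy of the input variable $g_i(x)$. On the set of copies of each variable, place a graph of bounded degree in which every set $S$ of at most half the copies has at least $|S|$ outgoing edges. We call the edges of these graphs \emph{wires}.

Each point of $Q_d$ is an end of $\Ot(1)$ wires. Splitting the wires into $\Ot(1)$ matchings, we route them in $Q_d$ so that each point lies on $\Ot(1)$ wires. A point holds one bit for each wire through it. The test at $x$ checks that
\begin{itemize}
\item the constraint assigned to $x$, if any, is satisfied by its copies;
\item each wire bit at $x$ equals the bits at the adjacent points of this wire, and equals the relevant copy if the wire ends at $x$;
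\item if $x\in Q_a$, then $f_i(x)=f_i(x+e_j)$ for all $i\in I$ and $a_i<j\le a$.
\end{itemize}
Item (1) is immediate.

Suppose that $b<\eta2^a$ tests fail. Then $\Ot(b)$ wires join unequal copies. Give each variable the majority value of its copies. By expansion, $\Ot(b)$ copies differ from this value. The resulting assignment therefore violates $\Ot(b)$ constraints, and its input part differs from $(f_i|_{Q_a})_{i\in I}$ in $\Ot(b)$ positions. If $\eta$ is small enough, Theorem~\ref{thm:PCPP} gives a valid tuple $(z_i)$ such that each $f_i|_{Q_a}$ differs from the function $g_i$ of \eqref{eq:g} in at most $3\delta2^a+\Ot(b)\le\frac\gamma{10}2^a$ positions.

Finally, partition $Q_a$ into $2^{a_i}$ subcubes according to the first $a_i$ coordinates. The function $g_i$ is constant on each of them, and $f_i$ is constant on all but at most $b$ of them. The two are different constants on at most $\frac\gamma{10}2^{a_i}$ subcubes. Each subcube contains exactly one point of $Q_{a_i}$, so (2) follows.
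\end{proof}

\section{Robust local certification}\label{sec:cert}

Until Section~\ref{sec:N} we assume that the verifier is told $N$. We place labels on edges rather than vertices. This is harmless: the prover orients $G\in\Go$ with out-degrees at most $C$, and stores the label of each edge at its tail, together with the identifier of its head. In an arbitrary proof, the label of $uv$ is defined as the concatenation of what $u$ and $v$ store for each other, in the order of their identifiers. Thus both ends see the same label.

\subsection{The verifier}

Each vertex checks that the labels of its edges are well formed and have at most $K$ bits. The value $K=\Ot(1)$ is fixed in Section~\ref{sec:compl}.

\subsubsection*{Records and pointers}
The label of an edge contains some \emph{records}, each \emph{hosted} by one end of the edge. The \emph{address} of a record consists of the identifier of its host, the identifier of the other end, and its index in the label. A record may contain addresses, called \emph{pointers}.

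For each pointer $p'$ in the record with address $p$, the label also gives an \emph{answer} $s$, which is supposed to be the content of the record at $p'$. Answers are not part of the content of a record. We call $(p,p',s)$ a \emph{claim}. Labels further contain \emph{messages}. A message consists of a claim, a nonnegative integer counter, and a direction along the edge.

A vertex $v$ is responsible for the claims made by the records it hosts, with counter $N$, and for the messages directed towards it. For each such claim $(p,p',s)$ with counter $c$, it checks the following.
\begin{itemize}
\item If $p'$ designates $v$ as the host, then there is a record at $p'$ and its content is $s$.
\item Otherwise, some incident edge has a message directed away from $v$, with the same claim and a counter smaller than $c$.
\end{itemize}

\subsubsection*{Types}
A \emph{type} consists of a depth $h\in\{0,\ldots,N\}$, a set of \emph{ports} $I\in\{\{1,2\},\{0,1,2\},\{0\}\}$, a dimension $1\le a_i\le A$ for each $i\in I$, and a \emph{side} in $\{1,2\}$ if $0\in I$. It is a \emph{leaf} type if $I=\{0\}$. In that case we set $d=a_0$, and otherwise $d$ is given by Lemma~\ref{lem:cube}.

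Port $0$ of a type of depth $h+1$ and side $i$, and port $i$ of a type of depth $h$, \emph{fit} each other if they have the same dimension. No other ports fit.

A record $x$ contains
\begin{itemize}
\item a type, and a position $\pos(x)\in Q_d$;
\item a label in the format of Lemma~\ref{lem:cube}, or a single bit $f_0$ for a leaf type;
\item pointers $\sigma_1(x),\ldots,\sigma_d(x)$;
\item a pointer $\lambda_i(x)$, called a \emph{link}, for each $i\in I$ with $\pos(x)\in Q_{a_i}$.
\end{itemize}
We identify records with their addresses. The host of $x$ performs the following checks, using the answers in place of the records pointed to.
\begin{itemize}
\item[(V1)] For all $j\le d$, the record $\sigma_j(x)$ has the type of $x$ and position $\pos(x)+e_j$. Moreover $\sigma_j(\sigma_j(x))=x$ and $\sigma_j(\sigma_l(x))=\sigma_l(\sigma_j(x))$ for all $j,l\le d$.
\item[(V2)] For each link $y=\lambda_i(x)$, the type of $y$ has a port $i'$ that fits port $i$ of $x$, and $x$ and $y$ have the same position in $Q_{a_i}$. Moreover $\lambda_{i'}(y)=x$, $f_{i'}(y)=f_i(x)$, and $\lambda_i(\sigma_j(x))=\sigma_j(y)$ for all $j\le a_i$.
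\item[(V3)] If $x$ is not of leaf type, the labels of $x,\sigma_1(x),\ldots,\sigma_d(x)$ pass the test of Lemma~\ref{lem:cube} at $\pos(x)$.
\end{itemize}
One last check ties the records to the graph. For a non-isolated vertex $v$, let $a(v)$ be the least $a$ such that the star of $v$ has an $a$-description, and let $z_v$ be the lexicographically first one. Note that $\deg(v)\le2^{a(v)}=\Ot(\deg(v))$.
\begin{itemize}
\item[(V4)] The leaf records hosted by $v$ have a common type with $a_0=a(v)$, and there is exactly one at each position of $Q_{a(v)}$. Their pointers $\sigma_j$ lead to each other, and their bits $f_0$ spell $\Enc(z_v)$.
\end{itemize}
A vertex accepts if all its checks succeed.

\subsection{Completeness}\label{sec:compl}

Let $G\in\Go$. Components are treated separately and isolated vertices have nothing to check, so assume that $G$ is connected with at least two vertices. Take the hierarchy of Theorem~\ref{thm:Racke}.

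We define a description $z_S$ for each cluster $S\ne V(G)$, from the leaves upwards. For $S=\{v\}$ it is $z_v$. If $S$ has children $S_1,S_2$, we apply Lemma~\ref{lem:red}(3) to $z_{S_1}\oplus z_{S_2}$, and let $z_S$ be an $a(S)$-description of the result, with $a(S)$ minimum. By induction and Lemma~\ref{lem:red}, we have $G\langle S\rangle\to z_{S_1}\oplus z_{S_2}\to z_S$, and the graphs of these fragments are in $\Go$. Thus the construction is well defined and $2^{a(S)}=\Ot(|\partial S|)$. The triple $(z_S,z_{S_1},z_{S_2})$ is valid, and so is the pair $(z_{S_1},z_{S_2})$ at the root.

Each cluster gets a hypercube of records, whose type reflects its place in the hierarchy. A singleton gets the cube required by (V4), and any other cluster gets the labelling of Lemma~\ref{lem:cube}(1). Links join equal positions in port $i$ of the cube of $S$ and port $0$ of the cube of $S_i$. With correct answers, (V1)--(V4) hold.

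The cube of $\{v\}$ is hosted by $v$ and spread evenly over the edges at $v$. The cube of a cluster with children $S_1,S_2$ has $\Ot(|\partial S_1|+|\partial S_2|)$ records. We spread them evenly over the pairs $(v,e)$ where, for some $i\in\{1,2\}$, we have $e\in\partial S_i$ and $v$ is the end of $e$ in $S_i$. Such a record is stored on $e$ and hosted by $v$. A pair $(v,e)$ is used only by clusters containing $v$, so each edge stores $\Ot(1)$ records.

It remains to route the claims. Each pointer defines a pair of hosts, and we show that a cluster $T\ne V(G)$ separates $\Ot(|\partial T|)$ of these pairs. Pointers come in opposite pairs, so it suffices to count those leaving $T$. Consider a record of the cube of a cluster $S$, stored on $e$ and hosted by $v\in T$.
\begin{itemize}
\item If $S\subsetneq T$, all its pointers lead to records hosted in $T$.
\item If $S=T$, only its link $\lambda_0$ can leave $T$. There are $2^{a(T)}=\Ot(|\partial T|)$ such links.
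\item If $T\subsetneq S$, then $T$ lies in the child $S_i$ containing $v$. Since $e\in\partial S_i$, we have $e\in\partial T$. There are $\Ot(|\partial T|)$ such records, each with $\Ot(1)$ pointers.
\end{itemize}
By Theorem~\ref{thm:Racke}, the claims can be sent along paths with $\Ot(1)$ messages on each edge. The counter of a message is the remaining length of its path. All labels have $\Ot(1)$ bits, and we let $K$ be this bound. Then all vertices accept.

\subsection{Soundness}

Let $G$ be any graph with any proof $P$, and let $k=\rej(G,P)$. We prove that $\dist(G,\Go)=\Ot(k)$. Fix $D=\Ot(1)$ such that $d+1\le D$ for all types.

We discard the records hosted by rejecting vertices. A remaining record is \emph{faulty} if one of its pointers does not lead to a remaining record, or one of its answers is wrong. For the other records, (V1)--(V3) hold with the true contents.

\begin{lem}\label{lem:faulty}
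At most $Kk$ records are faulty.
\end{lem}

\begin{proof}
Take a false claim of a faulty record, and follow its messages from the host for as long as we are at accepting vertices. The counters decrease, and no accepting vertex can confirm the claim. So the claim appears on an edge from an accepting vertex to a rejecting one. There are at most $k$ such edges, and each has at most $K$ messages. Distinct records make distinct claims.
\end{proof}

\subsubsection*{Untangling the cubes}
Define a graph $X$ on the remaining records. Two records $x,y$ are joined by a \emph{$j$-edge} if neither is faulty and $\sigma_j(x)=y$. By (V1) this relation is symmetric, and the $j$-edges form a matching. A component of $X$ may wind many times around $Q_d$. We repair this with a random base point, as in the cone arguments for coboundary expansion \cite{Gro}.

\begin{lem}\label{lem:untangle}
One can delete $\Ot(k)$ edges from $X$ so that in each component of the resulting graph, the records have distinct positions.
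\end{lem}

\begin{proof}
Call a record \emph{full} if it has all its $d$ edges in $X$, and \emph{regular} if it and its neighbors are full. If a non-faulty record $x$ has no $j$-edge, then $y=\sigma_j(x)$ is faulty and $x=\sigma_j(y)$. So at most $DKk$ records are not full, and at most $D^2Kk$ are irregular.

Edges preserve types, so we treat each type separately. Let $\iota$ be the number of irregular records of the type. Choose $o\in Q_d$ uniformly at random. For a record $x$, let $S_x$ be the set of coordinates where $\pos(x)$ differs from $o$. The \emph{walk} of $x$ starts at $x$ and follows the $j$-edges for $j\in S_x$ in increasing order. Let $\pi(x)$ be its last record, which is undefined if some edge is missing.

We keep an edge $xy$ when $\pi(x)$ and $\pi(y)$ are defined and equal. Walks can be retraced, so $x$ is determined by $\pi(x)$ and $\pos(x)$. Hence positions are distinct in each resulting component.

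Consider a $j$-edge $xy$, named so that $j\notin S_x$ and $S_y=S_x\cup\{j\}$. Suppose that the walk of $x$ meets only regular records, so that $\pi(x)$ is defined. By the commutation in (V1), the walk of $y$ follows the $j$-neighbors of the walk of $x$ while the coordinates are smaller than $j$. It then takes a $j$-edge, after which the walks coincide. So $xy$ is kept.

For a fixed set $S$ of coordinates and a fixed $i$, the partial map sending $x$ to the $i$-th record of its walk along $S$ is injective. So at most $D\iota$ records have a walk along $S$ that meets an irregular record. Each $S_x$ is uniformly distributed, and thus the expected number of records whose walk meets an irregular record is at most $D\iota$. For some $o$, at most $D^2\iota$ edges of this type are deleted. Summing over the types proves the lemma.
\end{proof}

Let $X'$ be the graph given by Lemma~\ref{lem:untangle}. Its components are called \emph{blocks}. Each block has a type, and we view it as a subset of $Q_d$. A record is \emph{intact} if it has all its $d$ edges in $X'$, which implies that it is not faulty. It is \emph{good} if it is intact and all its links lead to intact records, and \emph{bad} otherwise.

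Let $b(B)$ be the number of bad records in a block $B$. By (V2), a record is the target of at most three links from non-faulty records. Therefore
\begin{equation}\label{eq:bad}
\sum_Bb(B)=\Ot(k).
\end{equation}
A block is \emph{large} if $|B|>2^{d-1}$, and \emph{small} otherwise. Every edge of $Q_d$ leaving $B$ starts at a bad record, so \eqref{eq:iso} gives
\begin{equation}\label{eq:size}
|B|\le d\,b(B)\ \text{ if $B$ is small},\qquad |Q_d\setminus B|\le d\,b(B)\ \text{ if $B$ is large}.
\end{equation}

\subsubsection*{Matching the ports}
Let $\theta=\min(\eta,\gamma/10)/D^2$. A port $(B,i)$ of dimension $a$ is \emph{healthy} if $B$ is large and $b(B)<\theta2^a$. A block is \emph{alive} if it has a healthy port.

Consider a healthy port $(B,i)$ of dimension $a$, and let $W$ be the set of good records of $B$ with position in $Q_a$. By \eqref{eq:size}, $|Q_a\setminus W|\le D\,b(B)$. Good records have all their edges, so $X'[W]$ is an induced subgraph of $Q_a$. By \eqref{eq:iso}, its components of size at most $2^{a-1}$ have total size at most $aD\,b(B)$. Hence one component, the \emph{core} of the port, covers all but at most
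\begin{equation}\label{eq:core}
D^2b(B)<\tfrac\gamma{10}2^a
\end{equation}
positions of $Q_a$.

If $x$ and $\sigma_j(x)$ are in the core, then $\lambda_i(x)$ is intact, and by (V2) it is adjacent in $X'$ to $\lambda_i(\sigma_j(x))$. So $\lambda_i$ maps the whole core into a single block $B'$, preserving positions. Let $i'$ be the port of $B'$ that fits. We call $(B',i')$ the \emph{partner} of $(B,i)$.

Any two subsets of $B'$ that each occupy more than half of $Q_a$ have a common record, and the link $\lambda_{i'}$ of $\lambda_i(x)$ leads back to $x$. This has two consequences. First, a port is the partner of at most one healthy port. Second, if $(B',i')$ is healthy, then its partner is $(B,i)$. In the latter case the two ports are \emph{matched}. A port of an alive block that is not matched is \emph{loose}.

\begin{lem}\label{lem:loose}
The sum of $2^{a_i}$ over all loose ports $(B,i)$ is $\Ot(k)$.
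\end{lem}

\begin{proof}
Let $(B,i)$ be a loose port of dimension $a$. If it is not healthy, then $2^a\le b(B)/\theta$, since $B$ is large. Otherwise its partner $(B',i')$ is not healthy, and we claim that $2^a\le b(B')/\theta$. This is clear if $B'$ is large. If $B'$ is small, it follows from $2^{a-1}\le|B'|\le D\,b(B')$. Each block is charged at most six times, so \eqref{eq:bad} concludes the proof.
\end{proof}

\subsubsection*{Decoding}
We assign a description $z_i(B)$ to each port of each alive block $B$. If $B$ is of leaf type, then by (V4) it lies in the leaf cube of a single accepting vertex $v$, and we set $z_0(B)=z_v$.

Otherwise, extend the labels of $B$ arbitrarily to $Q_d$. The tests pass at all good records, so by \eqref{eq:size} at most $D\,b(B)$ tests fail. As $B$ has a healthy port, this is less than $\eta2^{\max_ia_i}$. We let $(z_i(B))_{i\in I}$ be the valid tuple given by Lemma~\ref{lem:cube}(2).

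\begin{lem}\label{lem:agree}
If $(B,i)$ and $(B',i')$ are matched, then $z_i(B)=z_{i'}(B')$.
\end{lem}

\begin{proof}
Let $a$ be their common dimension. The bits $f_i$ of $B$ disagree with $\Enc(z_i(B))$ in at most $\frac\gamma{10}2^a+D\,b(B)\le\frac\gamma52^a$ positions of $Q_a$, and similarly for $B'$. By (V2), the bits of the two ports agree on the core of $(B,i)$. By \eqref{eq:core}, the two codewords differ in at most $(\frac15+\frac15+\frac1{10})\gamma2^a<\gamma2^a$ positions. So they encode the same word.
\end{proof}

\subsubsection*{Building a graph of $\Go$}
Say that $B$ is the \emph{$i$-th child} of $B'$ if $(B,0)$ and $(B',i)$ are matched. A block has at most one parent, whose depth is smaller, so the alive blocks form a rooted forest.

We define a fragment $Z(B)$ for each alive block, from the leaves upwards. If $B$ lies in the leaf cube of $v$, then $Z(B)$ is the star of $v$. Otherwise $Z(B)=Y_1\oplus Y_2$, where $Y_i$ is the fragment of the $i$-th child of $B$ if there is one, and a fresh copy of $z_i(B)$ if $(B,i)$ is loose.

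By induction and Lemmas~\ref{lem:red}(2) and~\ref{lem:agree}, we have $Z(B)\to z_1(B)\oplus z_2(B)$ when $B$ is not of leaf type, and $Z(B)\to z_0(B)$ when $B$ has a port $0$. By validity and Lemma~\ref{lem:red}(1), the graph of every $Z(B)$ is in $\Go$. Let $G^*$ be the disjoint union of these graphs over the roots of the forest. As $\Go$ is summable, $G^*\in\Go$.

A vertex $v$ of $G$ is \emph{present} if it accepts and its leaf cube contains an alive block. Such a block is large, hence unique. So each present vertex appears exactly once in $G^*$.

If $v$ is non-isolated and accepting but not present, then its leaf cube has at least $\theta2^{a(v)}\ge\theta\deg(v)$ bad records. Indeed, either the cube contains a large block that is not alive, or all its blocks are small and \eqref{eq:size} applies. By \eqref{eq:bad} and the definition of $k$, only $\Ot(k)$ edges of $G$ have an end that is not present. We delete these edges. We also delete every edge whose name occurs in $z_i(B)$ for some loose port $(B,i)$. By Lemma~\ref{lem:loose}, there are $\Ot(k)$ of those.

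\begin{lem}\label{lem:edge}
Every remaining edge $uv$ of $G$ is an edge of $G^*$.
\end{lem}

\begin{proof}
The graph $G^*$ is assembled from the stars of present vertices and from the descriptions of loose ports. The name of $uv$ occurs in exactly two of these pieces, the stars of $u$ and $v$. If they lie in the same tree of the forest, then the sum at their lowest common ancestor creates the edge $uv$.

Otherwise the name survives in $Z(R)$, where $R$ is the root of the tree containing $u$. If $R$ has a port $0$, then this port is loose and $z_0(R)$ has the same names as $Z(R)$, so $uv$ was deleted. If $R$ has no port $0$, then $Z(R)$ has no names by validity. Both cases are impossible.
\end{proof}

After $\Ot(k)$ deletions, $G$ has thus become a subgraph of $G^*$ together with isolated vertices. This graph is in $\Go$, so $\dist(G,\Go)=\Ot(k)$.

\subsection{Removing the knowledge of $N$}\label{sec:N}

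We call the scheme above the \emph{basic scheme with parameter $N$}. We cannot simply let the prover announce $N$, since a huge value would spoil the soundness bound.

\medskip

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Let $j^*=\lceil\log_2N\rceil$. For $G\in\Go$, the prover gives every vertex the integer $J=j^*$. For each $1\le j\le J$, it adds a basic proof with parameter $2^j$ for the subgraph induced by the identifiers at most $2^j$. The total size is $\Ot(1)$.

In an arbitrary proof, let $J(v)\ge1$ be the integer given to $v$, with $J(v)=1$ if it is missing. Let $G_{J,j}$ be the subgraph induced by the vertices $v$ with $J(v)=J$ and identifier at most $2^j$. A vertex $v$ rejects if its identifier exceeds $2^{J(v)}$, if a neighbor has a different integer, or if for some $j\le J(v)$ it lies in $G_{J(v),j}$ and rejects in the basic scheme with parameter $2^j$ on this graph. Completeness is clear.

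For soundness, let $H_J=G_{J,J}$. These graphs are vertex-disjoint, and every edge outside them has a rejecting end. Moreover $H_J=G_{J,j}$ for $j=\min(J,j^*)$, and $2^j\le2N$. So if $k_J$ edges of $H_J$ have a rejecting end, then $\dist(H_J,\Go)=\Ot(k_J)$. Summing over $J$ and using summability, we obtain $\dist(G,\Go)=\Ot(\rej(G,P))$.\hfill$\Box$

\section{Other measures of rejection}\label{sec:var}

Let $\Lambda=\Ot(1)$, with $\Lambda\ge2$, be such that the verifier of Theorem~\ref{thm:main} satisfies $\dist(G,\Go)\le\Lambda\rej(G,P)$. We call this verifier $\mathcal A$.

\subsection{More rounds}

\noindent{\it Proof of Corollary~\ref{cor:rounds}.}
For (1), each certificate also lists at most $C$ incident edges. For $G\in\Go$, the prover lists every edge at one of its ends. In general, let $G_0$ be the spanning subgraph formed by the listed edges. A vertex rejects if it has an unlisted edge, or if $\mathcal A$, run on $G_0$, rejects at this vertex or at one of its neighbors. Let $R$ be the set of rejecting vertices. Edges outside $G_0$ have both ends in $R$. Every edge of $G_0$ with an end rejected by $\mathcal A$ is listed by a vertex of $R$. So $\dist(G_0,\Go)\le\Lambda C|R|$, and (1) follows.

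For (2), let $\rho=\lceil2\Lambda/\delta\rceil$. Let $L_0$ be the set of vertices where $\mathcal A$ rejects, and let $L_i$ be the set of vertices at distance $i$ from $L_0$. The new verifier rejects on $L_0\cup\cdots\cup L_\rho$, which takes $\rho+1$ rounds. Let $s$ be the number of edges meeting this set. Each edge meets at most two layers, so for some $1\le i\le\rho$ at most $2s/\rho$ edges meet $L_i$.

Remove $L_0,\ldots,L_{i-1}$ from $G$ and keep the other certificates. In the resulting graph $G'$, the vertices outside $L_i$ have the same view as before, so $\mathcal A$ can reject only on $L_i$. Hence $\dist(G,\Go)\le s+\dist(G',\Go)\le s+2\Lambda s/\rho\le(1+\delta)s$.\hfill$\Box$

\subsection{Bounded degree}

Here we combine Theorem~\ref{thm:main}, which handles small distances, with a partition into small pieces in the spirit of \cite{Elek}, which handles large ones.

\medskip

\noindent{\it Proof of Theorem~\ref{thm:bounded}.}
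Let $\alpha=\delta/(1+\delta)$. Writing $k=\rej(G,P)$, it suffices to achieve
\begin{equation}\label{eq:holder}
\dist(G,\Go_\Delta)=O\bigl(k^{1-\alpha}\e(G)^\alpha\bigr),
\end{equation}
with a constant independent of $N$. We may assume that the verifier is told $N$. Indeed, the construction of Section~\ref{sec:N} preserves \eqref{eq:holder}, by H\"older's inequality and since $k\le\e(G)$.

Let $\xi=\Lambda^{-1/\alpha}$. Every non-null graph of $\Go_\Delta$ has a nonempty set $S$ of $O(\xi^{-2})$ vertices with $|\partial S|\le\xi|S|$. To see this, apply Lemma~\ref{lem:cover} with a large multiple of $\xi^{-2}$ as the size bound, and assign each vertex to one set containing it. Every edge between two parts has an end lying in several sets $U_i$. So the boundaries have total size at most $\xi$ times the number of vertices, and one part is as required.

The prover chooses such a set $S$ inclusion-wise minimal, removes it, and repeats. The edges from $S$ to later sets are \emph{outgoing}. For $Y\subseteq S$, let $\out(Y)$ be the number of outgoing edges at $Y$, and let $\e(Y,S\setminus Y)$ be the number of edges between $Y$ and $S\setminus Y$. Then
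\begin{equation}\label{eq:out}
\out(Y)\le\xi|Y|+\e(Y,S\setminus Y)\qquad\text{for all }Y\subseteq S.
\end{equation}
This is clear for $Y=\emptyset$ and $Y=S$. Otherwise minimality gives $\out(S\setminus Y)+\e(Y,S\setminus Y)>\xi|S\setminus Y|$, which we subtract from $\out(S)\le\xi|S|$.

Each vertex of $S$ receives its certificate for $\mathcal A$ and a \emph{map}, consisting of $G[S]$ with its identifiers and outgoing edges. This takes $\Ot(1)$ bits. A vertex $v$ runs $\mathcal A$, and checks that
\begin{itemize}
\item it has degree at most $\Delta$;
\item its map is a graph of $\Go$ that contains $v$ and satisfies \eqref{eq:out};
\item its neighbors in this graph are exactly its neighbors in $G$ that hold the same map;
\item each of its other edges is declared outgoing at one of its ends, in the map of that end.
\end{itemize}
Completeness is clear.

For soundness, group the non-isolated accepting vertices according to their maps. Each group $Y$ induces a graph of $\Go_\Delta$. An edge of its map between $Y$ and $S\setminus Y$ is an edge of $G$ leading to a rejecting vertex. By \eqref{eq:out}, at most $2\xi\,\e(G)+k$ edges join different groups. So $\dist(G,\Go_\Delta)\le2k+2\xi\,\e(G)$.

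Vertices of degree more than $\Delta$ reject, so we also have $\dist(G,\Go_\Delta)\le(\Lambda+1)k$. Finally,
\[
\min\bigl(\Lambda k,\xi\,\e(G)\bigr)\le(\Lambda k)^{1-\alpha}(\xi\,\e(G))^\alpha\le k^{1-\alpha}\e(G)^\alpha,
\]
which gives \eqref{eq:holder}.\hfill$\Box$

\section{Conclusion}\label{sec:cl}

We have shown that membership in a summable minor-closed class has short local proofs whose soundness degrades in proportion to the number of rejections, up to a polylogarithmic factor. The proof of Theorem~\ref{thm:main} uses minors only through sparsity and Lemma~\ref{lem:red}. It therefore applies to every monotone summable class of bounded degeneracy that has a finite set of rules satisfying this lemma.

We did not optimize the exponents, and two natural goals are not reached here. Our proofs have polylogarithmic size, rather than the size $O(\log n)$ considered in \cite{planar}. Also, in one round we lose a polylogarithmic factor, whereas error-sensitivity in the sense of \cite{FF} asks for a constant. It would be interesting to know whether either loss can be avoided in Theorem~\ref{thm:main}, even for planarity. Another question is whether one round is enough to make the number of rejecting vertices nearly proportional to the number of vertices that must be deleted to reach the class.

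\end{document}
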